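\documentclass[a4paper]{article}
\usepackage{amsthm,amsmath,amssymb}
\newtheorem{teor}{Theorem}[section]
\newtheorem{lemm}[teor]{Lemma}
\newtheorem{coro}[teor]{Corollary}
\theoremstyle{definition}
\newtheorem{assu}[teor]{Assumption}
\newtheorem{osse}[teor]{Remark}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\teta}{\vartheta}
\newcommand{\eps}{\varepsilon}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\calZ}{\mathcal{Z}}
\newcommand{\ddt}{\frac{d}{dt}}
\newcommand{\step}[1]{\smallskip\noindent{\bf #1.}~~}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator*{\esssup}{ess\,sup}
\numberwithin{equation}{section}

\begin{document}

\title{Sharp conditions for attractors\\ of nonlocal phase-field systems}
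\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We study the heat equation coupled with a nonlocal ODE for an order
parameter. Grasselli and Schimperna proved that solutions become bounded and
separated from the pure phases, and that there is a finite-dimensional attractor
if the local nonlinearity is strongly monotone. We obtain boundedness and
separation in every dimension, with no smoothing property of the nonlocal
operator and under an optimal growth condition. We then replace monotonicity by a
condition on the stationary problem which is necessary and sufficient for the
existence of an exponential attractor. For analytic potentials we also
characterize the existence of the global attractor. Finally, for the quartic and
the logarithmic potential, we show that without monotonicity a solution need not
converge as $t\to\infty$, even if the kernel is analytic and positive.
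\end{abstract}

\noindent {\bf AMS (MOS) subject classification:}~~35B40, 35B41, 35Q79, 37L30, 80A22.

\section{Introduction}
\label{sec:intro}

Phase-field models describe a change of phase by means of a temperature $\teta$
and an order parameter $\chi$. If the gradient energy in Caginalp's model
\cite{C} is replaced by a long-range interaction (see \cite{BHZ,CCE}), the
equations become
\begin{align}
 \label{mod1} &\teta_t+\chi_t-\Delta\teta=0,\\
 \label{mod2} &\chi_t-K*\chi+\kappa\chi+W'(\chi)=\teta
\end{align}
in a bounded domain $\Omega\subset\RR^d$, with $\teta=0$ on $\partial\Omega$.
Here $K$ is an even kernel, the convolution is taken over $\Omega$, and
$\kappa=K*1$. The usual choices of the potential are
\begin{equation}\label{pot}
 W(r)=\tfrac14(r^2-1)^2,\qquad
 W(r)=(1+r)\log(1+r)+(1-r)\log(1-r)-\gamma r^2,
\end{equation}
with $\gamma>1$. Equation \eqref{mod2} does not regularize $\chi$ in space. For
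this reason the longtime theory has relied on the assumption
\begin{equation}\label{convex}
 \inf\,(\kappa+W'')>0.
\end{equation}
Under \eqref{convex}, Feireisl, Issard-Roch and Petzeltov\'a \cite{FIRP} proved
that solutions converge to equilibria when $W$ is analytic, and Grasselli
\cite{G} constructed a finite-dimensional global attractor for a class of
singular potentials. The work closest to ours is that of Grasselli and Schimperna
\cite{GS}. For $d\le3$ and a smoothing nonlocal operator, they proved eventual
boundedness and separation for potentials which have power growth or are singular
at both ends of an interval. They deduced that \eqref{convex} yields a
finite-dimensional attractor in $H^1_0\times L^2$.

Less is known when \eqref{convex} fails. For the isothermal equation with weak
interaction the set of equilibria is not compact \cite{GHHMV}. Efendiev and Zelik
\cite{EZ} found a similar contrast between monotone and non-monotone
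nonlinearities in a PDE-ODE model of forest growth. Hutson and Grinfeld \cite{HG}
proved that isothermal solutions converge if the interaction is weak, and showed
by an example that convergence can fail in general. The recent convergence theorem
of Hu \cite{Hu} on $\RR^d$ again assumes monotonicity. Park and Pego \cite{PP}
constructed non-convergent solutions of the mass-conserving equation
$u_t=-f(u)+\int f(u)$ with $f$ cubic.

We first remove the restrictions of \cite{GS} on the dimension, on the nonlocal
operator and on the growth of $W$ from the boundedness and separation results.
Our main theorem then says exactly when an exponential attractor exists. The
criterion involves only the stationary problem and allows $\kappa+W''$ to change
sign. The attractor is obtained in the uniform norm. For \eqref{mod1}-\eqref{mod2}
with the potentials \eqref{pot}, it turns out that an exponential attractor exists
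if and only if $\inf(\kappa+W'')>0$, and a global attractor exists if and only if
$\inf(\kappa+W'')\ge0$. In the case of equality the dimension can be infinite.
Lastly, for every constant $\kappa\ge 0$ with $\inf(\kappa+W'')<0$ we construct a
solution which has no limit. We know of no earlier example of this kind for
\eqref{mod1}-\eqref{mod2}, or for its isothermal version, with one of the
potentials \eqref{pot} and an analytic kernel.

Several ideas are borrowed. Testing by powers of the nonlinearity and freezing
the space variable come from \cite{GS}, and the use of the nonlocal term as the
source of compactness comes from \cite{G}. The dissipation integral is used in
\cite{EZ} to control a damping coefficient of variable sign. The mechanism of our
counterexample, in which smaller and smaller sets leave the unstable phase one
after another, is that of \cite{PP}. The curve of equilibria and the construction
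are different here.

The results are stated in Section~\ref{sec:main}. Sections~\ref{sec:reg}
and~\ref{sec:attr} contain the proofs of the regularization theorem and of the
criterion for attractors. Section~\ref{sec:wells} deals with symmetric double
wells, and Section~\ref{sec:non} with the counterexample.

\section{Regularization and longtime behavior: main results}
\label{sec:main}

Let $\Omega\subset\RR^d$, $d\ge1$, be any bounded open set. We write
$H=L^2(\Omega)$, $V=H^1_0(\Omega)$ and $U=V\cap L^\infty(\Omega)$. The norms of
$H$ and $L^p(\Omega)$ are $\|\cdot\|$ and $\|\cdot\|_p$, the Dirichlet Laplacian
is $A:V\to V'$, and $\|u\|_*^2=\langle u,A^{-1}u\rangle$. We consider
\begin{align}
 \label{heat} &\teta_t+\chi_t+A\teta=0,\\
 \label{phase} &\chi_t+J\chi+f_0(\chi)-\lambda\chi=\teta+b.
\end{align}
For $b=0$ this is the system of \cite{GS}. The term $b$ accounts for a stationary
heat source or boundary temperature.

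\begin{assu}\label{ass1}
The functions $\lambda,b$ belong to $L^\infty(\Omega)$. The operator $J$ is
self-adjoint on $H$, and $\|Ju\|_p\le L\|u\|_p$ for all $p\in[2,\infty]$. The
function $f_0$ is $C^1$ and nondecreasing on an open interval $I\ni0$, with
$f_0(0)=0$, and $|f_0|\to\infty$ at both ends of $I$. If an end of $I$ is
infinite, then $1/f_0$ is integrable near that end.
\end{assu}

This covers both classes of potentials of \cite{GS}, as well as
$f_0(r)=\sinh r$, $f_0(r)=r\log^2(2+r^2)$, one-sided singularities, and all even
kernels $K\in L^1(\RR^d)$. The phase space is
$$
 \calX=\{(\teta,\chi)\in V'\times H:\ \chi\in\overline I\text{ a.e.}\}.
$$
A \emph{solution} is a pair $z=(\teta,\chi)\in C^0([0,\infty);V'\times H)$
satisfying \eqref{heat}-\eqref{phase}, with $\chi\in I$ a.e.,
$\teta\in L^2(\tau,T;V)\cap H^1(\tau,T;V')$ and $\chi\in H^1(\tau,T;H)$ whenever
$0<\tau<T$. The energy solutions of \cite{GS} belong to this class.

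\begin{teor}\label{teo:reg}
Let Assumption~\ref{ass1} hold. For every $z_0\in\calX$ there is exactly one
solution $z(t)=S(t)z_0$ with $z(0)=z_0$. For all $t\ge\tau>0$,
\begin{equation}\label{bound}
 \|\teta(t)\|_U+\|\chi(t)\|_\infty+\|\chi_t(t)\|_\infty+\|f_0(\chi(t))\|_\infty
 \le C_\tau\big(1+e^{-ct}\|z_0\|_{V'\times H}\big),
\end{equation}
where $c>0$ and $C_\tau$ are independent of $z_0$ and $t$.
\end{teor}

\begin{osse}
The integrability of $1/f_0$ cannot be weakened. Suppose that $I=\RR$ and
$\int^\infty dr/f_0=\infty$, and take $d\le3$, $J=0$, $\lambda=b=0$,
$\teta_0=0$. Let $\chi_0\ge0$ be unbounded with finite energy. An energy solution
has $\chi_t\in L^2(0,T;H)$, so $\teta\in L^1(0,T;L^\infty(\Omega))$. If $\Phi_t$
is the flow of $y'=-f_0(y)$, monotonicity gives
$|\chi(t)-\Phi_t(\chi_0)|\le\int_0^t\|\teta\|_\infty$. Since
$\Phi_t(r)\to\infty$ as $r\to\infty$, the function $\chi(t)$ is unbounded for
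every $t$.
\end{osse}

For the longtime behavior we use the remaining hypotheses of \cite{GS} on $J$.

\begin{assu}\label{ass2}
$J$ is compact on $H$, and bounded from $L^{p_*}(\Omega)$ to $L^\infty(\Omega)$
for some $p_*<\infty$.
\end{assu}

Set $Y=U\times L^\infty(\Omega)$, and let $\dist$ denote the Hausdorff
semidistance. A \emph{global attractor} is a set $\calA\subset\calX$, compact in
$Y$, such that $S(t)\calA=\calA$ and $\dist_Y(S(t)B,\calA)\to0$ for each bounded
$B\subset\calX$. An \emph{exponential attractor} is a set $\calM\subset\calX$,
compact and of finite fractal dimension in $Y$, such that
$S(t)\calM\subset\calM$ and $\dist_Y(S(t)B,\calM)\le C_Be^{-ct}$ for $t\ge1$ and
each such $B$.

For $\mu,h\in\RR$ put
$$
 f_\mu(r)=f_0(r)-\mu r,\qquad Z(\mu,h)=\{r\in I:\ f_\mu(r)=h\}.
$$
For $m\in L^\infty(\Omega)$ put $h_m=b-Jm$. The pair $(0,m)$ is a stationary
solution exactly when $m\in Z(\lambda,h_m)$ a.e.; we then call $m$ an
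\emph{equilibrium}. We call $m$ a \emph{relaxed equilibrium} if
$$
 \min Z(\lambda,h_m)\le m\le\max Z(\lambda,h_m)\quad\text{a.e. in }\Omega,
$$
which allows fine mixtures of phases. Let $\Sigma\subset\RR^2$ be the closure of
the union of the essential ranges of $(\lambda,h_m)$, taken over all relaxed
equilibria $m$. The two relevant conditions are
\begin{align}
 \label{uni} &\text{for each $(\mu,h)\in\Sigma$, the set $Z(\mu,h)$ is a single point;}\\
 \label{sim} &\text{for each $(\mu,h)\in\Sigma$, the set $Z(\mu,h)$ is a single point, at which $f_\mu'>0$.}
\end{align}

\begin{teor}\label{teo:attr}
Let Assumptions~\ref{ass1} and~\ref{ass2} hold.
\begin{itemize}
\item[\rm(a)] An exponential attractor exists if and only if \eqref{sim} holds. In
that case there is a connected global attractor of finite fractal dimension
in~$Y$.
\item[\rm(b)] If a global attractor exists, then \eqref{uni} holds. Conversely, if
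\eqref{uni} holds and $f_\mu$ is nondecreasing near $Z(\mu,h)$ for each
$(\mu,h)\in\Sigma$, then there is a connected global attractor. In particular, for
real analytic $f_0$, a global attractor exists if and only if \eqref{uni} holds.
\end{itemize}
\end{teor}

\begin{osse}
The hypothesis $\esssup\lambda<0$ of \cite[Theorems~5.1 and~5.2]{GS} implies
\eqref{sim}, so part (a) contains those theorems in a stronger topology.
Condition \eqref{sim} does not require monotonicity. For instance, let
$f_0(r)=r^3$, let $\lambda$ and $J$ be arbitrary, and let $b$ be constant. Relaxed
equilibria satisfy $\|m\|_\infty\le C(1+|b|^{1/3})$. For large $|b|$ we thus have
$|h|\ge|b|/2$ on $\Sigma$, and \eqref{sim} holds.
\end{osse}

For symmetric double wells the criterion becomes a threshold, and the negative
statements hold in the weaker topology of $H\times H$ as well.

\begin{coro}\label{cor}
Let Assumptions~\ref{ass1} and~\ref{ass2} hold with $b=0$. Suppose that $f_0$ is
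odd and $f_0'(r)>f_0'(0)$ for $r\ne0$. Put $\lambda_0=\esssup\lambda$.
\begin{itemize}
\item[\rm(a)] If $\lambda_0<f_0'(0)$, there is an exponential attractor.
\item[\rm(b)] If $\lambda_0=f_0'(0)$, there is a global attractor $\calA$, but no
compact subset of $H\times H$ attracts all bounded sets exponentially in
$H\times H$. If the quadratic form of $J+f_0'(0)-\lambda$ is negative definite on
subspaces of arbitrarily large dimension, then $\calA$ has infinite fractal
dimension in $H\times H$.
\item[\rm(c)] If $\lambda_0>f_0'(0)$, no compact subset of $H\times H$ attracts all
bounded sets in $H\times H$.
\end{itemize}
\end{coro}

The dimension is infinite, for example, if $\lambda\equiv f_0'(0)$ and $-J$ is the
convolution with a Gaussian. Our last result shows that the threshold is also
sharp for the convergence of single solutions, which holds under \eqref{convex}
(see \cite{FIRP} and \cite[Remark~5.3]{GS}).

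\begin{teor}\label{teo:non}
Let $W$ be one of the potentials \eqref{pot}, let
$\Omega=(0,2\pi)\times(-\pi,\pi)$, and let $0\le\kappa<-W''(0)$. There is
$\beta>0$ such that, for
$$
 K(x)=\frac{\kappa}{4\pi^2}+\beta\cos x_1\cos x_2,
$$
system \eqref{mod1}-\eqref{mod2} has a bounded solution for which $\chi(t)$ has no
weak limit in $H$ as $t\to\infty$. If $\kappa$ is close to $-W''(0)$, then $K>0$.
The same assertions hold for the equation
$\chi_t-K*\chi+\kappa\chi+W'(\chi)=0$.
\end{teor}

\begin{osse}
Two borderline questions are not settled here. We do not determine the dimension
of $\calA$ in every case where \eqref{uni} holds and \eqref{sim} fails; in
Corollary~\ref{cor}(b) this concerns forms of finite index. Nor do we decide
whether all solutions converge when $\kappa=-W''(0)$.
\end{osse}

\section{Proof of Theorem~\ref{teo:reg}}
\label{sec:reg}

The letters $c,C$ denote positive constants independent of the solution. Put
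$\Lambda u=\lambda u-Ju$ and $L_1=L+\|\lambda\|_\infty$. Then \eqref{phase} reads
$$
 \chi_t+f_0(\chi)=k,\qquad k:=\teta+\Lambda\chi+b.
$$
Near an infinite end of $I$ we have $r/f_0(r)\le2|\int_{r/2}^r ds/f_0(s)|\to0$.
Hence $f_0$ is superlinear: for every $M$,
\begin{equation}\label{super}
 |f_0(r)|\ge M|r|-C_M\qquad\text{on }I.
\end{equation}
The kernel of $e^{-tA}$ is nonnegative and lies below the Gaussian kernel. The
semigroup is contractive on each $L^p(\Omega)$ and on $V$, and
\begin{equation}\label{smooth}
 \|e^{-tA}u\|_V\le Ct^{-1/2}\|u\|,\qquad
 \|e^{-tA}u\|_U\le Ct^{-1/2}\|u\|_p\quad(p\ge\max\{2,d\}).
\end{equation}

\step{Local solutions}
Call $z_0$ \emph{regular} if $\teta_0$, $\chi_0$ and $f_0(\chi_0)$ are bounded.
Consider the formulas
\begin{equation}\label{duh}
 \teta(t)=e^{-tA}\teta_0-\int_0^te^{-(t-s)A}v(s)\,ds,\qquad
 \chi(t)=\chi_0+\int_0^tv(s)\,ds,
\end{equation}
with $v=k-f_0(\chi)$. For regular data the contraction principle in
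$L^\infty((0,T)\times\Omega)^2$ gives a local solution which stays regular. The
time $T$, and the bounds on $[0,T]$, depend only on the three uniform norms of the
data. Until the last step we work with such solutions.

\step{Estimates in $V'\times H$}
Let $w=\teta+\chi$. Test \eqref{heat} by $A^{-1}w$ and \eqref{phase} by $\chi$.
The terms $(\teta,\chi)$ cancel in the sum, and \eqref{super} gives
$$
 \frac12\ddt\big(\|w\|_*^2+\|\chi\|^2\big)+\|\teta\|^2+\|\chi\|^2\le C.
$$
By Gronwall's lemma, for $0<\tau\le\min\{1,T\}$,
\begin{equation}\label{diss}
 \|\teta\|_{L^2((T-\tau,T)\times\Omega)}\le C\big(1+e^{-cT}\|z_0\|_{V'\times H}\big).
\end{equation}
Bars will denote differences of two solutions. If the first one satisfies
\eqref{phase} with an additional right hand side $\varrho$, the same computation
and the monotonicity of $f_0$ give
\begin{equation}\label{stab}
 \frac12\ddt\big(\|\bar w\|_*^2+\|\bar\chi\|^2\big)+\|\bar\teta\|^2
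 \le L_1\|\bar\chi\|^2+(\varrho,\bar\chi).
\end{equation}
This holds for arbitrary solutions at positive times, and proves uniqueness.

\step{Estimates for $\chi$}
We claim that there is a nonincreasing function $y:(0,\infty)\to(0,\infty)$ such
that, for $0<t-s\le1$ and $p\in[2,\infty]$,
\begin{equation}\label{chip}
 \|\chi(t)\|_p\le Cy(t-s)+C\int_s^t\|\teta\|_p.
\end{equation}
This is trivial if $I$ is bounded. Otherwise let
$\omega(r)=\min\{|f_0(r')|:r'\in I,\ |r'|\ge r\}$ for large $r$. Then $1/\omega$
is integrable at infinity, and $\omega(r)\ge2(L_1r+\|b\|_\infty)$ for $r\ge R$,
say. Let $y$ solve $y'=-\omega(y)/2$, $y(0+)=\infty$, until it reaches $R$, and
let $y=R$ afterwards. Thus $y'+\omega(y)\ge L_1y+\|b\|_\infty$.

Put $u(t)=(|\chi(t)|-y(t-s))^+$, which vanishes for $t$ near $s$. Since
$|\chi-u\sign\chi|\le y$, we have
$|\Lambda\chi|\le L_1y+|\Lambda(u\sign\chi)|$. Where $u>0$ we also have
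$|f_0(\chi)|\ge\omega(y)$. Therefore
$$
 u_t\le|\teta|+|\Lambda(u\sign\chi)|\qquad\text{a.e.}
$$
Integrating in time, taking $L^p$ norms and using Gronwall's lemma, we obtain
\eqref{chip}.

Next let $p<\infty$ and $Q=(s,T)\times\Omega$. Test the equation by
$(t-s)^p|f_0(\chi)|^{p-2}f_0(\chi)$. The primitive of $|f_0|^{p-2}f_0$ vanishing
at $0$ lies between $0$ and $|r||f_0(r)|^{p-1}$. An integration by parts in time
and H\"older's inequality then yield
\begin{equation}\label{fp}
 \|(t-s)f_0(\chi)\|_{L^p(Q)}\le p\|\chi\|_{L^p(Q)}+\|(t-s)k\|_{L^p(Q)}.
\end{equation}

\step{Bootstrap}
Fix $0<\tau\le\min\{1,T\}$ and write $Q_\sigma=(T-\sigma,T)\times\Omega$. Let
$0<\sigma''<\sigma'<\sigma\le\tau$. The constants may now depend on these numbers
and on the exponents, but not on $T$. By \eqref{chip} and \eqref{fp},
$$
 \|\chi_t\|_{L^p(Q_{\sigma'})}\le C\big(1+\|\teta\|_{L^p(Q_\sigma)}\big).
$$
Multiply $\teta$ by a cutoff function of time and apply Duhamel's formula. The
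Gaussian kernel belongs to $L^r((0,1)\times\RR^d)$ for $r<1+2/d$, so Young's
inequality gives
$$
 \|\teta\|_{L^q(Q_{\sigma''})}
 \le C\big(\|\teta\|_{L^p(Q_{\sigma'})}+\|\chi_t\|_{L^p(Q_{\sigma'})}\big)
 \qquad\text{if }0\le\frac1p-\frac1q<\frac2{d+2}.
$$
Starting from $p=2$, we reach $q=\infty$ in finitely many steps. Using
\eqref{chip} once more, we find
$$
 |\teta|+|\chi|+|k|\le M:=C\big(1+\|\teta\|_{L^2(Q_\tau)}\big)\qquad\text{on }Q_{\tau/2}.
$$
Suppose that $f_0(\chi(t,x))>M+8M/\tau$ for some $t\in[T-\tau/4,T]$. By
monotonicity, $\chi_t(\cdot,x)<-8M/\tau$ on all of $(t-\tau/4,t)$, which
contradicts $|\chi|\le M$. The lower bound is analogous. Hence $f_0(\chi)$ and
$\chi_t$ are bounded by $CM$ on $[T-\tau/4,T]$, and Duhamel's formula with
\eqref{smooth} gives $\|\teta(T)\|_V\le CM$. Together with \eqref{diss}, this
proves \eqref{bound}. In particular, solutions with regular data are global.

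\step{General data}
Regular data are dense in $\calX$. By \eqref{stab}, the approximating solutions
converge in $C^0([0,T];V'\times H)$. By \eqref{bound}, on $[\tau,T]$ their order
parameters lie in a fixed compact subset of $I$ and their temperatures are bounded
in $U$. The limit is therefore a solution and satisfies \eqref{bound}. \qed

\section{Proof of Theorem~\ref{teo:attr}}
\label{sec:attr}

\subsection{Preliminaries}

Let $\calR_R$ be the set of $z\in Y$ with
$\|\teta\|_U+\|\chi\|_\infty+\|f_0(\chi)\|_\infty\le R$. By local existence and
\eqref{bound}, solutions starting in $\calR_R$ stay in some $\calR_{R'}$. They
satisfy
\begin{equation}\label{energy}
 \ddt\calE(z)=-D,\qquad D:=\|\nabla\teta\|^2+\|\chi_t\|^2,
\end{equation}
where
$\calE(z)=\int_\Omega\big(\frac12\teta^2+F_0(\chi)-\frac12\chi\Lambda\chi-b\chi\big)$
and $F_0'=f_0$, $F_0(0)=0$. We attach to each solution the field
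$h=\teta+b-J\chi$, so that for a.e.\ $x$
\begin{equation}\label{ode}
 \chi_t(t,x)+f_{\lambda(x)}(\chi(t,x))=h(t,x).
\end{equation}

Fix a finite $p\ge\max\{2,d,p_*\}$. For two solutions starting in $\calR_R$ and
$q\in\{p,\infty\}$, we have $\|\bar\chi_t\|_q\le C\|\bar z\|_q$. Hence
\eqref{duh}, Gronwall's lemma and \eqref{smooth} give
\begin{gather}
 \label{lip1} \|\bar z(t)\|_q\le Ce^{Ct}\|\bar z(0)\|_q,\\
 \label{lip2} \|\bar\teta(t)-e^{-tA}\bar\teta(0)\|_U+\|J\bar\chi(t)\|_\infty
   \le Ce^{Ct}\|\bar z(0)\|_p.
\end{gather}
In particular, $S(t)$ is Lipschitz on $\calR_R$ in the norm of $Y$.

By \eqref{bound}, some $\calR_{R_0}$ absorbs all bounded sets. Let $\calB$ be the
closure in $Y$ of $\bigcup_{t\ge0}S(t)\calR_{R_0}$. It is bounded, absorbing and
positively invariant, and $\int_0^\infty D\le C$ for solutions starting in
$\calB$. If $S(t)$ is asymptotically compact on $\calB$, then a global attractor
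exists \cite{Ha}. It is connected, because it is contained in, and attracts, the
star-shaped set $\calR_{R_0}$.

Let $m$ be a relaxed equilibrium, and let $R$ be the essential supremum of
$\max\{|r|:r\in Z(\lambda,h_m)\}$. Then $\|m\|_\infty\le R$, and these roots
satisfy $|f_0(r)|\le L_1R+\|b\|_\infty$. By \eqref{super}, $R\le C$. Thus $\Sigma$
is compact. We fix a compact interval $I_0\subset I$ containing $Z(\mu,h)$ for all
$(\mu,h)\in\Sigma$, and the values of $\chi$ for all $z\in\calB$.

\begin{lemm}\label{lem:comp}
Let $(\teta_0^n,\chi_0^n,v^n)$ converge weakly star in
$\calZ=L^\infty(\Omega)^2\times L^\infty((0,T)\times\Omega)$, and define
$\teta^n,\chi^n$ by \eqref{duh}. For each $t\in(0,T]$, the sequence $\teta^n(t)$
converges in $U$ and $J\chi^n(t)$ converges in $L^p(\Omega)$. The limits are given
by \eqref{duh} applied to the limit data.
\end{lemm}

\begin{proof}
By linearity, $\teta^n(t)$ and $\chi^n(t)$ converge weakly in $H$. The operator
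$e^{-\eps A}:H\to U$ is compact, and
$\|\teta^n(t)-e^{-\eps A}\teta^n(t-\eps)\|_U\le C\eps^{1/2}$ by \eqref{smooth}.
This gives the first assertion. The sequence $J\chi^n(t)$ converges in $H$ and is
bounded in $L^\infty(\Omega)$, which gives the second.
\end{proof}

\subsection{Sufficiency}

Assume \eqref{uni}, and consider the compact set
$\Gamma=\{(\mu,r):(\mu,f_\mu(r))\in\Sigma\}$. Since $f_\mu\to\pm\infty$ at the
ends of $I$,
\begin{equation}\label{cross}
 (f_\mu(s)-f_\mu(r))(s-r)>0\qquad\text{for }(\mu,r)\in\Gamma,\ s\in I\setminus\{r\}.
\end{equation}
The next lemma takes the place of monotonicity.

\begin{lemm}\label{lem:most}
For each $\eps>0$ there is $M_\eps$ such that, for every solution starting in
$\calB$ and a.e.\ $x$, the set of times at which
$\dist((\lambda(x),\chi(t,x)),\Gamma)>\eps$ has measure at most $M_\eps$.
\end{lemm}

\begin{proof}
By \eqref{cross} and compactness there is $\delta>0$ such that
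$(f_\mu(s)-f_\mu(r))\sign(s-r)\ge2\delta$ if $(\mu,r)\in\Gamma$, $s\in I_0$ and
$|s-r|\ge\eps$. Put $T=2+|I_0|/\delta$. We claim that, for some $\eta>0$, the
inequality $\int_0^TD\le\eta$ implies $\|\chi(T)-m\|_\infty\le\eps$ for some
equilibrium~$m$.

Otherwise, take solutions $z^n$ which violate the conclusion and satisfy
$\int_0^TD^n\to0$. Choose $s_n\in[0,1]$ with $D^n(s_n)\to0$. Along a subsequence,
$\chi^n(s_n)\to m$ weakly star. Since $J$ is compact,
$f_\lambda(\chi^n(s_n))\to h_m$ in $H$, and we may assume convergence a.e. The
cluster points of $\chi^n(s_n,x)$ then belong to $Z(\lambda(x),h_m(x))$. The weak
limit lies between the lower and upper pointwise limits, so $m$ is a relaxed
equilibrium. By \eqref{uni} it is an equilibrium, and $\chi^n(s_n)\to m$ a.e.
Thus $z^n(s_n)\to(0,m)$ in $L^p(\Omega)^2$.

Comparing with the stationary solution by means of \eqref{lip2} and
\eqref{smooth}, we get $\|h^n(t)-h_m\|_\infty\le\delta$ on $[2,T]$ for large $n$.
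By \eqref{ode}, $|\chi^n(t,x)-m(x)|$ decreases at a rate of at least $\delta$
whenever it is at least $\eps$. Hence $\|\chi^n(T)-m\|_\infty\le\eps$, a
contradiction.

Equilibria satisfy $(\lambda,m)\in\Gamma$ a.e. So the exceptional times are among
those with $t<T$ or $\int_{t-T}^tD>\eta$. Their measure is at most
$T+T\eta^{-1}\int_0^\infty D$.
\end{proof}

\step{The exponential attractor}
Assume \eqref{sim}. The difference of two solutions starting in $\calB$ satisfies
$$
 \bar\chi_t+\ell\bar\chi=\bar h,\qquad
 \ell=q(\lambda,\chi_1,\chi_2),\qquad
 q(\mu,r,s)=\int_0^1f_\mu'(r+\sigma(s-r))\,d\sigma.
$$
The function $q$ is continuous. It is positive on $\Gamma\times I_0$ by
\eqref{cross} and \eqref{sim}, so $q\ge c$ on a neighborhood of that set. Since
$\ell\ge-\|\lambda\|_\infty$ everywhere, Lemma~\ref{lem:most} gives
$\int_s^t\ell\ge c(t-s)-C$ a.e.\ in $\Omega$. Consequently
$$
 |\bar\chi(t)|\le Ce^{-ct}|\bar\chi(0)|+C\int_0^te^{-c(t-s)}|\bar h(s)|\,ds
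 \qquad\text{a.e. in }\Omega.
$$
Take the $L^p$ norm of this inequality first. Then take the $L^\infty$ norm, use
$\|\bar h\|_\infty\le\|\bar\teta\|_\infty+C\|\bar\chi\|_p$, and insert the first
bound. This gives
$$
 \|\bar z(T)\|_Y\le C(1+T)e^{-cT}\|\bar z(0)\|_Y
 +\|\bar\teta(T)\|_U+C\int_0^T\big(\|\bar\teta\|_\infty+\|J\bar\chi\|_p\big).
$$
Fix $T$ so that the first coefficient is at most $1/2$. The map
$\Theta z_0=(\teta_0,\chi_0,\chi_t)$ is Lipschitz from $\calB$ to $\calZ$. Through
\eqref{duh}, the last two terms define a seminorm $\mathfrak n$ on $\calZ$. By
Lemma~\ref{lem:comp} and dominated convergence it is compact, that is, bounded
sequences have $\mathfrak n$-Cauchy subsequences. We have proved
$$
 \|S(T)z_1-S(T)z_2\|_Y\le\tfrac12\|z_1-z_2\|_Y+\mathfrak n(\Theta z_1-\Theta z_2).
$$
For a self-map $S(T)$ of a closed bounded subset $\calB$ of a Banach space, such
an inequality, with $\Theta$ Lipschitz and $\mathfrak n$ compact, implies the
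following (see \cite[Section~3.2]{Ch} or \cite[Section~3]{CS}). There is a compact
set $\calM_0\subset\calB$ of finite fractal dimension with
$S(T)\calM_0\subset\calM_0$ and $\dist_Y(S(nT)\calB,\calM_0)\le Ce^{-cn}$.

For $z\in\calB$ and $s\le1$, formula \eqref{duh} gives
$\|S(s)z-z\|_{H\times H}\le Cs^{1/2}$, whence $\|S(s)z-z\|_p\le Cs^{1/p}$. By
\eqref{lip2}, \eqref{smooth} and the bound on $\chi_t$, the map
$(t,z)\mapsto S(t)z$ is H\"older continuous from $[T,2T]\times\calB$ to $Y$.
Therefore $\calM=\bigcup_{T\le t\le2T}S(t)\calM_0$ is an exponential attractor.
The global attractor exists and is contained in $\calM$.

\step{The global attractor}
Assume \eqref{uni} and the local monotonicity in part (b). The latter is automatic
for analytic $f_0$, by \eqref{cross} and because the zeros of $f_\mu'$ are
isolated. We claim that for each $\eps>0$ there are $T,\delta>0$ such that, for
any two solutions starting in $\calB$ and a.e.\ $x$,
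\begin{equation}\label{sync}
 \int_0^T|\bar h(t,x)|\,dt\le\delta\quad\Longrightarrow\quad|\bar\chi(T,x)|\le\eps.
\end{equation}
Suppose not. Take counterexamples with $T=n$ and $\delta=1/n$, at points $x_n$
where \eqref{ode} and the conclusion of Lemma~\ref{lem:most} hold, the latter for
all $\eps=1/j$. Shift time by $n$ and apply the Ascoli theorem. We obtain
$\mu=\lim\lambda(x_n)$ and Lipschitz functions $y_1,y_2:(-\infty,0]\to I_0$ with
$$
 (y_1-y_2)'=-\big(f_\mu(y_1)-f_\mu(y_2)\big),\qquad y_1(0)\ne y_2(0).
$$
By uniqueness for this linear equation in $y_1-y_2$, the difference never
vanishes. By Fatou's lemma the bounds of Lemma~\ref{lem:most} hold for
$(\mu,y_1)$. Since $y_1$ is Lipschitz, $\dist((\mu,y_1(t)),\Gamma)\to0$ as
$t\to-\infty$.

Let $(r,s)$ be a cluster point of $(y_1,y_2)$ at $-\infty$, so that
$(\mu,r)\in\Gamma$. Using \eqref{cross} if $s\ne r$, and local monotonicity if
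$s=r$, we see that $|y_1-y_2|$ is nonincreasing on some half-line
$(-\infty,t_0]$. It is then bounded away from zero there, so the case $s=r$ does
not occur. Now \eqref{cross} gives $|y_1-y_2|'\le-c$ near $-\infty$, contrary to
boundedness. This proves \eqref{sync}.

Let $z_n\in\calB$, $t_n\to\infty$, and $z^n(t)=S(t_n+t)z_n$. By
Lemma~\ref{lem:comp}, along a diagonal subsequence $\teta^n(t)$ converges in $U$
and $h^n(t)$ converges in $H$, for every $t\le0$. By \eqref{sync}, each sequence
$\chi^n(t)$ is Cauchy in measure, hence in $L^p(\Omega)$. By
Assumption~\ref{ass2}, $h^n(t)$ then converges in $L^\infty(\Omega)$. Applying
\eqref{sync} again, with dominated convergence in time, we find that $\chi^n(0)$
is Cauchy in $L^\infty(\Omega)$. Thus $S(t)$ is asymptotically compact on $\calB$.

\subsection{Necessity}

We use two kinds of perturbation. The first consists of fine oscillations.

\begin{lemm}\label{lem:osc}
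Let $m\in L^\infty(\Omega)$. Let $y^n$ solve $y^n_t+f_\lambda(y^n)=h_m$, with
values in a fixed compact subset of $I$, and suppose that $y^n(t)\to m$ weakly in
$H$ for all $t\ge0$. If $(0,y^n(0))\in\calR_R$, then for every compact
$\calK\subset H\times H$ and every $t>0$,
$$
 \dist_{H\times H}(S(t)\calR_R,\calK)\ge\liminf_{n\to\infty}\|y^n(t)-m\|.
$$
\end{lemm}

\begin{proof}
Define $\tilde\teta^n$ by \eqref{duh} with $\teta_0=0$ and $v=y^n_t$. As
$y^n_t\to0$ weakly star, Lemma~\ref{lem:comp} gives $\tilde\teta^n(t)\to0$ in $H$.
The pair $(\tilde\teta^n,y^n)$ solves the system with the error
$\varrho^n=J(y^n-m)-\tilde\teta^n$, which tends to zero in $L^2(0,t;H)$. By
\eqref{stab}, the solution starting from $(0,y^n(0))$ satisfies
$\chi^n(t)-y^n(t)\to0$ in $H$. Finally,
$\|y^n(t)-\psi\|^2=\|y^n(t)-m\|^2+\|m-\psi\|^2+o(1)$, uniformly for $\psi$ in a
compact subset of $H$.
\end{proof}

Suppose that a compact set $\calK\subset Y$ attracts all bounded sets. Let $m$ be
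a relaxed equilibrium, and let $r_-(x)$ and $r_+(x)$ be the extreme points of
$Z(\lambda(x),h_m(x))$. There are functions $y^n$, independent of time, with
$y^n(x)\in\{r_-(x),r_+(x)\}$ and $y^n\to m$ weakly. They satisfy
$|y^n-m|\ge\min\{r_+-m,m-r_-\}$. By Lemma~\ref{lem:osc} this minimum vanishes a.e.
Hence every relaxed equilibrium is an equilibrium.

The second perturbation is concentrated on small sets. Let $(\mu,h)\in\Sigma$, let
$\Phi_t$ be the flow of $y'=h-f_\mu(y)$, and let $r_1,r_2\in I$. Choose $R$ so
that $\calR_R$ contains $(0,\chi_0)$ whenever $\chi_0$ takes values in
$I_0\cup\{r_1,r_2\}$. We show that, for $t>0$,
\begin{equation}\label{lower}
 |\Phi_t(r_1)-\Phi_t(r_2)|\le4\rho,\qquad\rho:=\dist_Y(S(t)\calR_R,\calK).
\end{equation}
Given $\delta>0$, there is an equilibrium $m$ such that
$|\lambda-\mu|+|h_m-h|<\delta$ on a set of positive measure. Take subsets $E_n$ of
that set with $0<|E_n|\to0$. For $i=1,2$, let $z^{n,i}$ be the solution with
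$\teta_0=0$, $\chi_0=r_i$ on $E_n$, and $\chi_0=m$ elsewhere. By \eqref{lip1} and
\eqref{lip2}, $\chi^{n,i}(t)\to m$ in $L^p(\Omega)$ and $h^{n,i}\to h_m$ uniformly
on $(0,t)\times\Omega$. Given $\eps>0$, continuous dependence for \eqref{ode} thus
yields
$$
 |\chi^{n,i}(t)-\Phi_t(r_i)|\le\eps\qquad\text{on }E_n,
$$
if $\delta$ is small and $n$ is large. On the other hand, since $\calK$ is
compact, along a subsequence there are $\psi^i$ with
$\limsup\|\chi^{n,i}(t)-\psi^i\|_\infty\le\rho$. The convergence in $L^p(\Omega)$
gives $\|m-\psi^i\|_\infty\le\rho$. Hence
$\limsup\|\chi^{n,1}(t)-\chi^{n,2}(t)\|_\infty\le4\rho$, and \eqref{lower} follows.

Taking $r_1,r_2\in Z(\mu,h)$ and letting $t\to\infty$ in \eqref{lower}, we obtain
\eqref{uni}. If the attraction is exponential, let $r_1$ be the root and take
$r_2\ne r_1$. Then $0<|\Phi_t(r_2)-r_1|\le Ce^{-ct}$, while
$\ddt\log|\Phi_t(r_2)-r_1|\to-f_\mu'(r_1)$. Thus $f_\mu'(r_1)\ge c$, which is
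\eqref{sim}. \qed

\section{Proof of Corollary~\ref{cor}}
\label{sec:wells}

If $\mu\le f_0'(0)$, then $f_\mu$ is strictly increasing, and if $\mu<f_0'(0)$,
then $f_\mu'>0$. The existence statements thus follow from
Theorem~\ref{teo:attr}.

Let $y(t,x)$ solve $y_t+f_\lambda(y)=0$ with $y(0)=r_0>0$. Let
$\sigma_n:\Omega\to\{-1,1\}$ tend weakly to zero. As $f_0$ is odd,
Lemma~\ref{lem:osc} applies to $y^n=\sigma_ny$ and $m=0$. It gives
$\dist_{H\times H}(S(t)\calR_R,\calK)\ge\|y(t)\|$ for every compact $\calK$, with
$R$ independent of small $r_0$. In case (c), for small $r_0$ we have
$y(t)\ge r_0$ on a fixed set of positive measure. In case (b), given $\eps>0$ and
for small $r_0$, we have $y(t)\ge r_0e^{-2\eps t}$ on the set
$\{\lambda>f_0'(0)-\eps\}$, which has positive measure. This proves both
nonexistence statements.

Suppose finally that the form in (b) has infinite index and that $\calA$ has
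finite fractal dimension in $H\times H$. A compact subset of a Banach space with
fractal dimension less than $N/2$ is mapped injectively into $\RR^N$ by some
bounded linear map \cite{HK}. Let $\Pi:H\times H\to\RR^N$ be such a map for
$\calA$. By density, the form is negative definite on a subspace of
$L^\infty(\Omega)$ of dimension $N+1$. On a small sphere $\mathbb S$ of this
subspace, $\calE(0,\cdot)\le-c<0$. The map $v\mapsto\Pi S(n)(0,v)$ is odd and
continuous, so by the Borsuk-Ulam theorem it vanishes at some $v_n\in\mathbb S$. A
subsequence of $S(n)(0,v_n)$ converges in $Y$ to a point $z\in\calA$ with
$\Pi z=0$ and $\calE(z)\le-c$. But $0\in\calA$, so injectivity gives $z=0$, a
contradiction. \qed

\section{Proof of Theorem~\ref{teo:non}}
\label{sec:non}

We shall keep a solution near a circle of saddle points. Small sets held in the
unstable phase will push it along the circle, in turn towards two different axes.

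\step{Reduction}
We have $K*1=\kappa$. We look for solutions which are odd in $x_2$. It suffices to
solve the problem on $\Omega^+=(0,2\pi)\times(0,\pi)$, with $\teta=0$ on
$\partial\Omega^+$, and to reflect. From now on all integrals and norms refer to
$\Omega^+$. Put $f(r)=W'(r)+\kappa r$, $\alpha=2\beta$, and
$$
 \phi=(\phi_1,\phi_2)=\sin x_2\,(\cos x_1,\sin x_1),\qquad
 \xi(t)=\alpha\int\phi\,\chi(t)\in\RR^2.
$$
Equation \eqref{mod2} becomes
$$
 \chi_t+f(\chi)=h:=\teta+\xi\cdot\phi,
$$
and Assumptions~\ref{ass1} and~\ref{ass2} hold on $\Omega^+$. We construct a
solution for which $\xi(t)$ has no limit.

The function $f$ is odd, is convex for $r>0$, and has one positive zero $r_*$,
with $f'(r_*)>0$. Let $g$ be its local inverse with $g(0)=r_*$. Then
$$
 g'''(0)=\frac{3(f'')^2-f'f'''}{(f')^5}(r_*)>0.
$$
Indeed, for the quartic potential the numerator is $96r_*^2$. For the logarithmic
one, $f'<2r^2/(1-r^2)$, $f''=4r/(1-r^2)^2$ and $f'''<16/(1-r^2)^3$ on $(0,1)$. It
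follows that
$$
 \psi(\rho):=\frac1\rho\int\phi_1\,g(\rho\phi_1)
 =\frac{\pi^2}{2f'(r_*)}+\frac{g'''(0)}6\,\rho^2\int\phi_1^4+O(\rho^4)
$$
is strictly increasing for small $\rho\ge0$. Fix $h_0>0$ so small that:
\begin{itemize}
\item $\psi$ is strictly increasing on $[0,h_0]$, and $\psi(h_0)\le\frac32\psi(0)$;
\item $I_+:=g([-2h_0,2h_0])$ lies to the right of $3r_*/4$, and $f'>0$ on $I_+$;
\item $f(r_*/2)<-2h_0$.
\end{itemize}
Consider the scalar equation $y'+f(y)=h(t)$ with $|h|\le h_0$. The intervals $I_+$
and $[-\max I_+,\max I_+]$ are forward invariant, and $[-r_*/2,r_*/2]$ is backward
invariant. By convexity $f\le-2h_0$ between $r_*/2$ and $I_+$, so a solution
passing through $r_*/2$ enters $I_+$ within the time $T_*=r_*/h_0$.

\step{The reduced energy}
Let $F(r)=\int_{r_*}^rf$ and $G(h)=hg(h)-F(g(h))$, so that $G'=g$ and $G(0)=0$. We
normalize the energy as $\calE=\frac12\|\teta\|^2+\int F(\chi)-|\xi|^2/(2\alpha)$.
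For a small $\rho_0>0$ choose $\alpha=1/\psi(\rho_0)$, and define
$$
 \Psi(\rho)=\frac{\rho^2}{2\alpha}-\int G(\rho\phi_1),\qquad\text{so that}\qquad
 \Psi'(\rho)=\rho\big(\psi(\rho_0)-\psi(\rho)\big).
$$
Thus $\Psi(0)=0$, and the maximum of $\Psi$ on $[0,h_0]$ is $P:=\Psi(\rho_0)>0$.
Put $s_1=h_0/8$. As $\rho_0\to0$ we have $P\to0$, whereas $\Psi(s_1)\le-c$ and
$|\Psi'|\ge c$ on $[h_0/4,h_0/2]$. In this section $c$ and $C$ are independent of
$\rho_0$ and of the set $E$ defined below, provided that $\rho_0$ and $|E|$ are
small.

Since $\beta<f'(r_*)/\pi^2$, we have $K>0$ whenever $4f'(r_*)\le\kappa$. This
holds for $\kappa$ near $-W''(0)$, because then $r_*$ and $f'(r_*)$ are small.

For $|\xi|\le h_0$ put $u=\chi-g(\xi\cdot\phi)$. A rotation of $\xi$ amounts to a
translation in $x_1$. Hence $\int\phi\,g(\xi\cdot\phi)=\psi(|\xi|)\xi$, and
\begin{gather}
 \label{torque} \int\phi\,u=\big(\psi(\rho_0)-\psi(|\xi|)\big)\xi,\\
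 \label{split} \calE=\Psi(|\xi|)+\frac12\|\teta\|^2
   +\int\big[F(\chi)-F(g(\xi\cdot\phi))-(\xi\cdot\phi)u\big].
\end{gather}
At points where $\chi\in I_+$, the bracket lies between $0$ and $Cu^2$, and the
equation gives
\begin{equation}\label{usmall}
 |u|\le C(|\teta|+|\chi_t|).
\end{equation}

\step{A family of initial data}
Let $E=\bigcup_{k\ge1}E_k$, where the $E_k\subset\Omega^+$ are disjoint discs with
$\sum_{j>k}|E_j|=o(|E_k|)$. We require that $E_k$ tends to $a=(\pi/2,\pi/2)$ for
even $k$, and to $a'=(\pi,\pi/2)$ for odd $k$. For $(s,\zeta)$ in the closed convex
set
$$
 \calC=[0,s_1]\times\{\zeta\in L^2(E):\ |\zeta|\le r_*/2\},
$$
take $\teta_0=0$, $\chi_0=\zeta$ on $E$, and $\chi_0=g(s\phi_1)$ elsewhere. Then
$|\xi(0)|\le\frac32s+C|E|<h_0/4$. From $-|\xi|^2\le s^2-2s\xi_1$ we get
\begin{equation}\label{E0}
 \calE(0)\le\Psi(s)+C|E|.
\end{equation}
As long as $\|\teta\|_\infty$ and $|\xi|$ do not exceed $h_0/2$, we have
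$|h|\le h_0$. Therefore $|\chi|+|\chi_t|\le C$, and $\chi\in I_+$ outside $E$. By
\eqref{torque}-\eqref{usmall},
\begin{equation}\label{near}
 -C|E|\le\calE-\Psi(|\xi|)\le C(D+|E|),\qquad|\Psi'(|\xi|)|\le C(D^{1/2}+|E|).
\end{equation}

There is $\eta>0$, independent of $\rho_0$ and $E$, such that $\int_0^tD\le\eta$
implies $\|\teta\|_\infty<h_0/2$ and $|\xi|<h_0/2$ on $[0,t]$. To see this,
consider the first time at which one of the two inequalities fails. Up to that
time, splitting the integral in \eqref{duh} gives, for any $\delta>0$,
$$
 \|\teta\|_\infty\le C\delta
 +\eta^{1/2}\Big(\int_\delta^\infty\|e^{-\sigma A}\|^2_{H\to L^\infty}\,d\sigma\Big)^{1/2}.
$$
This is less than $h_0/2$ for small $\delta$ and $\eta$. So it is $|\xi|$ that
reaches $h_0/2$. As $|\xi'|\le C$, it has spent a time of at least $c$ in
$[h_0/4,h_0/2]$, where $D\ge c$ by \eqref{near}. This is impossible for small
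$\eta$.

Now fix $\rho_0$ so that $3P\le\eta$ and $\Psi(s_1)<-2P$. Then fix $E$ so small
that the terms $C|E|$ in \eqref{E0} and \eqref{near} are at most $P/4$, and
$|\xi(0)|<\rho_0$ when $s=0$. Since $\calE(0)\le5P/4$, identity \eqref{energy}
shows that the bounds $|h|\le h_0$ and \eqref{near} hold as long as
$\calE\ge-P$.

Define two subsets of $\calC$ by
\begin{align*}
 O_+&=\{|\xi(t)|<\rho_0\text{ and }-P<\calE(t)<P/2\text{ for some }t\ge0\},\\
 O_-&=\{\calE(t)<-P\text{ for some }t\ge0\}.
\end{align*}
They are relatively open by \eqref{lip1}. The face $s=0$ lies in $O_+$, and the
face $s=s_1$ lies in $O_-$. They are also disjoint. Indeed, after a time as in the
definition of $O_+$, and as long as $\calE\ge-P$, the quantity $|\xi|$ cannot
reach $\rho_0$, where \eqref{near} would give $\calE\ge3P/4$. Thus
$\Psi(|\xi|)\ge0$ and $\calE\ge-P/4$, so that $\calE$ never reaches $-P$.
Consequently the continuous function
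$$
 \sigma=\dist(\cdot,\calC\setminus O_+)-\dist(\cdot,\calC\setminus O_-)
$$
is positive exactly on $O_+$ and negative exactly on $O_-$.

\step{A fixed point}
Let $T_0=0$ and $T_k=T_{k-1}+T_*+|E_k|^{-3}$. Given $(s,\zeta)\in\calC$, let
$\hat h$ be the truncation of the corresponding field $h$ to $[-h_0,h_0]$. For
$x\in E_k$ solve backward in time
$$
 y_t+f(y)=\hat h(t,x),\qquad y(T_k)=r_*/2,
$$
and put $\zeta'(x)=y(0)\in[-r_*/2,r_*/2]$. Let $s'$ be the point of $[0,s_1]$
nearest to $s+\sigma(s,\zeta)$.

The map $(s,\zeta)\mapsto(s',\zeta')$ sends $\calC$ into itself, and it is
continuous by \eqref{lip2}. Its image is relatively compact. Indeed, by
Lemma~\ref{lem:comp} and because $\xi(t)\in\RR^2$, any sequence of fields $h$ has
a subsequence converging in $L^1(0,T;L^\infty(\Omega^+))$ for every $T$. The
functions $\zeta'$ then converge uniformly on each $E_k$, hence in $L^2(E)$. By
Schauder's theorem there is a fixed point.

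At the fixed point, $\sigma>0$ would force $s=s_1$, where $\sigma<0$. Likewise
$\sigma<0$ would force $s=0$, where $\sigma>0$. So the point belongs to neither
$O_+$ nor $O_-$. For the corresponding solution, $\calE\ge-P$ at all times. Hence
\eqref{near} always holds, $\int_0^\infty D\le\eta$, and $\hat h=h$. In
particular, $\chi(T_k)=r_*/2$ on $E_k$.

\step{Failure of convergence}
Choose $t_k\in(T_{k-1}+T_*,T_k)$ with $D(t_k)\le\eta|E_k|^3$. At time $t_k$ we
have $\chi\in I_+$ outside $\bigcup_{j\ge k}E_j$. On $E_k$ we have
$|\chi|\le r_*/2$, so $-C\le u\le-r_*/4$ there. Multiply \eqref{torque} by
$\xi^\perp=(-\xi_2,\xi_1)$. The right hand side vanishes, and \eqref{usmall} gives
$$
 \Big|\int_{E_k}\big(\xi^\perp(t_k)\cdot\phi\big)\,u(t_k)\Big|
 \le C\Big(D(t_k)^{1/2}+\sum_{j>k}|E_j|\Big)=o(|E_k|).
$$
Suppose that $\xi(t)\to\xi_\infty$. Divide by $|E_k|$ and pass to the limit along
even and along odd indices. We obtain
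$\xi_\infty^\perp\cdot\phi(a)=\xi_\infty^\perp\cdot\phi(a')=0$. Since
$\phi(a)=(0,1)$ and $\phi(a')=(-1,0)$, this means $\xi_\infty=0$. For large $k$,
\eqref{near} then gives $|\xi(t_k)|<\rho_0$ and $-P/4\le\calE(t_k)<P/2$. The fixed
point would belong to $O_+$, a contradiction.

Thus $\xi(t)$ has no limit, and $\chi(t)$ has no weak limit. For the isothermal
equation the proof is the same, with $\teta$ replaced by $0$ and
$D=\|\chi_t\|^2$. \qed

\end{document}
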